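\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\n}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\nn}{\mathbf n}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\TT}{\mathcal T}
\newcommand{\UU}{\mathcal U}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Ac}{\mathcal A}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ee}{\mathsf e}
\newcommand{\jp}[1]{\langle #1\rangle}

\title{\bf Expansions to all orders for a chemotaxis-growth system with general initial data}
\author{Claude}
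\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a chemotaxis-growth system whose singular limit is motion by mean curvature with a nonlocal drift. For initial data independent of $\ep$, the interface was known to lie within $O(\ep)$ of its limit. For smooth data we expand its position up to an error $O(\ep^4|\ln\ep|^C)$, and we prove that the formal solution issued from a suitably displaced interface is valid to all orders. If the datum vanishes near the boundary, or in the Allen--Cahn case, we obtain complete expansions in powers of $\ep$ and $|\ln\ep|$. The generation of the interface leaves an explicit term of order $\ep^2|\ln\ep|$, so that the usual expansion in powers of $\ep$ is false for generic data.
\end{abstract}

\section{Introduction}

Amoebae aggregate by climbing the gradient of a chemical which they secrete. This mechanism was modelled by Keller and Segel \cite{KS}. Mimura and Tsujikawa \cite{MT} added a bistable growth term and observed two stages: aggregates with sharp boundaries form quickly, and then these boundaries move. We study the version considered in \cite{BHLM,A}:
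\[
(P^\ep)\quad\begin{cases}
u_t=\Delta u-\n\cdot(u\n\chi(v))+\ep^{-2}f_\ep(u)&\text{in }\Omega\times(0,\infty),\\
0=\Delta v+u-\gamma v&\text{in }\Omega\times(0,\infty),\\
\pa_\nu u=\pa_\nu v=0&\text{on }\pa\Omega\times(0,\infty),\\
u(\cdot,0)=u_0&\text{in }\Omega.
\end{cases}
\]
Here $\Omega\subset\R^N$, $N\ge2$, is smooth and bounded, $\gamma>0$, and
\[
f_\ep=f+\ep g,\qquad f(u)=u(1-u)(u-\tfrac12),\qquad g(u)=\alpha u(1-u).
\]
We allow any $\alpha\in\R$ and any $\chi\in C^\infty(\R)$. A constant $\chi$ gives the Allen--Cahn equation.

We assume throughout that $0\le u_0\in C^\infty(\overline\Omega)$, that $u_0<1/2$ on $\pa\Omega$, and that $\n u_0\ne0$ on the nonempty set $\Gamma_0=\{u_0=1/2\}$. For small $\ep$ there is a unique solution $(u^\ep,v^\ep)$, and it is bounded uniformly in $\ep$ (\cite[Lemma 4.2]{BHLM}; the bound comes from the maximum principle and does not depend on the signs of $\alpha$ and $\chi'$). The limit problem is
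\[
(P^0)\quad V_\nn=-(N-1)\kappa+\pa_\nn\chi(v^0)+\sqrt2\,\alpha\ \text{ on }\Gamma_t,\qquad
-\Delta v^0+\gamma v^0=u^0,\qquad\pa_\nu v^0=0.
\]
Here $u^0$ is the indicator function of the region enclosed by $\Gamma_t$, $\nn$ is the outer normal, $V_\nn$ the normal velocity and $\kappa$ the mean curvature. Local existence is proved in \cite[Theorem 2.1]{BHLM}. We fix any $T$ such that $\Gamma=\bigcup_{0\le t\le T}\Gamma_t\times\{t\}$ is smooth and does not meet $\pa\Omega$.

Let $d(x,t)$ be smooth on $Q_T=\overline\Omega\times[0,T]$, equal near $\Gamma$ to the signed distance to $\Gamma_t$ (negative inside), nonzero off $\Gamma$, and constant near $\pa\Omega$. Let $\theta(x,t)$ be the projection onto $\Gamma_t$, and let $\zeta=\zeta(d)$ be a cut-off equal to $1$ near $\Gamma$ and supported in a tubular neighborhood. We write $\jp\xi=(1+\xi^2)^{1/2}$ and
\[
\ell=|\ln\ep|,\qquad t^\ep=4\ep^2\ell,\qquad U_0(z)=(1+e^{z/\sqrt2})^{-1},\qquad\Gamma^\ep_t=\{u^\ep(\cdot,t)=1/2\}.
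\]

Convergence for prepared data is due to Bonami, Hilhorst, Logak and Mimura \cite{BHLM}. Alfaro \cite[Theorems 1.3 and 1.5]{A} treated general $C^2$ data: from time $t^\ep$ on, the transition layer lies within $O(\ep)$ of $\Gamma_t$. For the Allen--Cahn equation and the FitzHugh--Nagumo system this estimate is in \cite{AHM}, and improves the bound $O(\ep\ell)$ of Chen \cite{C}. For these two problems Alfaro and Matano \cite{AM} then proved that $u^\ep=U_0(d/\ep-\theta^\ep)+o(1)$, with a bounded but unidentified shift $\theta^\ep$. This is the finest result for general data that we know of. They left open the validity of the higher order terms of the formal expansion, which is classical for prepared data \cite{MS,CHL}.

We settle this question for Problem $(P^\ep)$. The most explicit statements hold to all orders under the condition
\[
(B)\qquad u_0\text{ vanishes near }\pa\Omega,\quad\text{or}\quad\chi\text{ is constant},
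\]
and to a fixed order without it.

\begin{thm}[Generation and motion of interface]\label{t1}
Let $n\ge0$, with $n\le2$ unless $(B)$ holds. There are $\beta>0$ and functions $\bar u_k(x,t;\ell)$, $\tilde u_k(\theta,t,\xi;\ell)$, independent of $n$ and polynomial in $\ell$, such that for small $\ep$, $x\in\overline\Omega$ and $t^\ep\le t\le T$,
\begin{equation}\label{main}
\Big|u^\ep-\sum_{k=0}^n\ep^k\big(\bar u_k(x,t;\ell)+\zeta\,\tilde u_k(\theta,t,d/\ep;\ell)\big)\Big|
\le C\ep^{n+1}\ell^C+C\jp{d/\ep}^{-1/2}e^{-\beta(t-t^\ep)/\ep^2}.
\end{equation}
The coefficients are smooth up to each side of $\Gamma$, respectively of $\xi=0$, and the $\tilde u_k$ decay faster than any power of $\xi$. For $n=1$ the sum equals $U_0(d/\ep-\zeta H_1-\ep\zeta H_2)+O(\ep^2\ell^2)$, with $H_1,H_2$ as in Theorem \ref{t2}.
\end{thm}

Let $Sh=(\gamma-\Delta)^{-1}(h\delta_{\Gamma_t})$ be the single layer potential with Neumann condition. The linearization of $(P^0)$ is
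\[
\Ac h=h_t-\Delta_\Gamma h+\n_\Gamma\chi(v^0)\cdot\n_\Gamma h-\big(|\mathrm{II}|^2+\pa_\nn^2\chi(v^0)\big)h-\pa_\nn\big(\chi'(v^0)Sh\big).
\]
Here $h_t$ is the normal time derivative, $\mathrm{II}$ is the second fundamental form, and normal derivatives are taken from outside.

\begin{thm}[Position of the interface]\label{t2}
Let $n$ be as above. There are $K>0$ and polynomials $H_k$ in $\ell$, with coefficients in $C^\infty(\Gamma)$ and independent of $n$, such that for small $\ep$ and $Kt^\ep\le t\le T$ the set $\Gamma_t^\ep$ is a normal graph over $\Gamma_t$, of height
\[
\ep H_1+\ep^2H_2+\dots+\ep^{n+1}H_{n+1}+O(\ep^{n+2}\ell^C).
\]
The function $H_1$ does not depend on $\ell$, and $H_2=H_{2,0}+\ell H_{2,1}$. Moreover
\begin{align}
\Ac H_1&=\sqrt2\,\Big(\big(\tfrac{17}6-3\gamma v^0\big)\chi'(v^0)-3\chi''(v^0)|\n v^0|^2\Big),& H_1|_{t=0}&=\frac{\alpha}{|\n u_0|},\label{H1}\\
\Ac H_{2,1}&=0,& H_{2,1}|_{t=0}&=4\Big(\frac{\pa_\nn^2u_0}{|\n u_0|}-\sqrt2\,\alpha\Big).\label{H2}
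\end{align}
\end{thm}

\begin{cor}[Exact rates]\label{cor}
Fix $t\in(0,T]$. The Hausdorff distance between $\Gamma_t^\ep$ and $\Gamma_t$ is $\ep\max_{\Gamma_t}|H_1|+O(\ep^2\ell)$. If $\alpha=0$ and $\chi$ is constant, it is $\ep^2\ell\max_{\Gamma_t}|H_{2,1}|+O(\ep^2)$. In all cases,
\[
u^\ep=U_0(-H_1)-\ep\ell\,H_{2,1}U_0'(-H_1)+O(\ep)\quad\text{on }\Gamma_t.
\]
Hence, unless $\pa_\nn^2u_0\equiv\sqrt2\,\alpha|\n u_0|$ on $\Gamma_0$, no expansion of $u^\ep$ in pure powers of $\ep$ is valid beyond its first term for small $t>0$.
\end{cor}

The last theorem does not require $(B)$. It concerns the formal solution $u^{[n]}$ of Proposition \ref{slow}, which is built by the usual matched expansions from an initial interface displaced by $\ep\phi_1+\dots+\ep^n\phi_n$.

\begin{thm}[Validity of the formal solution]\label{t3}
For each $n\ge3$ there is $K>0$ with the following property. For $\varkappa>0$ and small $\ep$, one can choose $\phi_1=\alpha/|\n u_0|$ and $\ep$-dependent $\phi_2,\dots,\phi_n$, with $\|\phi_k\|_{C^n(\Gamma_0)}\le\ep^{-\varkappa}$, such that
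\[
|u^\ep-u^{[n]}|\le\ep^{n-\varkappa}\quad\text{in }\overline\Omega\times[Kt^\ep,T].
\]
\end{thm}

Unlike \cite{A}, we require smooth data. As in \cite{A}, we stop before the first singularity of $(P^0)$. Without $(B)$, a boundary layer at $\pa\Omega$ acts on the interface through $v$, and we do not know whether the higher $\phi_k$ can be taken polynomial in $\ell$.

Our function classes are a form of Melrose's polyhomogeneous functions \cite{Me}. Matching through an entire solution goes back to Il'in \cite{I}; see \cite{CG} for shock formation. The role of linear diffusion during the unstable stage also appears, for random data, in \cite{HLR}. The barriers of Section \ref{s:stab} adapt those of \cite{FM,A}.

Section \ref{s2} introduces the function classes and studies the elliptic equation in them. Sections \ref{s3} and \ref{s4} construct approximate solutions for the generation and for the motion of the interface. Section \ref{s5} matches the two and proves the theorems.

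\section{Some preliminaries}\label{s2}

Since $v^\ep$ is bounded, we may assume that all derivatives of $\chi$ are bounded. Let $G=(\gamma-\Delta)^{-1}$ with Neumann condition, and
\[
P(u)=\ep^2\big(u_t-\Delta u+\n\cdot(u\n\chi(Gu))\big)-f_\ep(u).
\]
We shall use the identities
\begin{gather}
U_0''+f(U_0)=0,\qquad\sqrt2\,U_0'=-U_0(1-U_0),\qquad f'(u)=3u(1-u)-\tfrac12\le\tfrac14,\label{id}\\
\Delta\chi(v)=\chi'(v)(\gamma v-u)+\chi''(v)|\n v|^2\quad\text{for }v=Gu.\label{lapchi}
\end{gather}
Functions on $\Gamma$ are extended as constants along normals. Near $\Gamma$ we use the coordinates $(r,\theta)$, $r=d$, in which $\Delta$ is $\pa_r^2+\Delta d\,\pa_r$ plus a tangential operator. By the regularity theory of transmission problems, $v^0$ is $C^1$ and smooth up to each side of $\Gamma$. Likewise $h\mapsto\pa_\nn Sh$ is bounded on each H\"older space on $\Gamma_t$ and depends smoothly on $t$. The Cauchy problem for $\Ac$ is therefore well posed, by Schauder theory.

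\subsection{Layer functions}

In this section $x$ ranges either over $Q_T$, or over $\overline\Omega$ with $d=d(\cdot,0)$. The thickness of the layer is a parameter $\lambda\in(0,1]$, and $\ell$ stands for $|\ln\lambda|$. Set
\[
\xi=d/\lambda,\qquad\omega=\arctan\xi,\qquad R=(d^2+\lambda^2)^{1/2},\qquad\eta=\lambda/R=\cos\omega.
\]
For an integer $J$ we define the following classes. Regularity is understood up to $\lambda=0$ and $\omega=\pm\pi/2$.
\begin{itemize}
\item $\LL$: polynomials in $\ell$ and $\ln\eta$ whose coefficients are $C^J$ functions of $(x,\lambda,\omega)$.
\item $\CC$: polynomials in $\ell$ whose coefficients are $C^J$ functions of $(x,\lambda)$.
\item $\Sc$: functions of $(x,\lambda,\xi)$ whose derivatives of order $\le J$ are $O(\jp\xi^{-J})$.
\item $\EE$: sums $a(x,\lambda)+b(x,\lambda)U_0(\xi)+A$, with $a,b\in C^J$ and $A\in\Sc$.
\item $\Sigma^m$: $\jp\xi^m$ times polynomials in $\ln\jp\xi$ whose coefficients are $C^J$ functions of $(\theta,\omega)$.
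\end{itemize}
We write $X[\ell]$ for polynomials in $\ell$ with coefficients in $X$.

\medskip\noindent{\bf Convention.} Inclusions and mapping properties allow a finite loss of regularity: for each $J$ there is $J'$ such that inputs of index $J'$ give outputs of index $J$. Except in Lemma \ref{Tp}, $J'$ does not depend on the degrees of the polynomials. Each construction below has finitely many steps, so its result has any prescribed index if the data have a large enough one. The coefficients may also depend on parameters.

\medskip
The following facts come from Taylor's formula and from $R\n\omega=\eta\n d$, $\n R=\sin\omega\,\n d$, $R=d\sin\omega+\lambda\cos\omega$.

\smallskip\noindent(L1) $\LL$ and $\EE$ are algebras, $\EE\subset\LL$, and $\Sc\subset\eta^p\LL$ for all $p$. Tangential derivatives and $R\n$, $\lambda\pa_\lambda$ preserve $R^m\eta^p\LL$. Composition with smooth functions and $\lambda\n$, $\lambda\pa_t$ preserve $\EE$.

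\smallskip\noindent(L2) $R^{J+1}\LL\subset\CC$, because $\ln\eta=-\ell-\ln R$ and each derivative costs a factor $R^{-1}$. A function whose derivatives of order $\le J$ are $O(\lambda)$ also lies in $\CC$. This covers the remainders of high order Taylor expansions in quantities of size $\lambda\ell^C$.

\smallskip\noindent(L3) Expanding the coefficients in $(d,\lambda)$, every $F\in\LL$ can be written
\[
F=\zeta\sum_{m<n}\lambda^mF_m(\theta,\xi;\ell)+R^n\LL,\qquad F_m\in\Sigma^m[\ell].
\]
The \emph{inner coefficients} $F_m$ are unique, as one sees by letting $\lambda\to0$ at fixed $\xi$. Conversely $\zeta\lambda^m\Sigma^m\subset R^m\LL$. We write $\iota F=F_0$. If $F\in\eta\LL$, then $F-\zeta\iota F\in\lambda\LL$. If $F\in\eta^p\LL$ with $p$ large, then $\iota F\in\Sc[\ell]$. If $F\in\Sc$, then $F-\zeta\iota F\in\lambda\Sc$.

\smallskip\noindent(L4) For $\pm\xi\ge1$, the elements of $\Sigma^m$ are the finite sums of terms $a(\theta)|\xi|^i\ln^j|\xi|$, $i\le m$, modulo $\Sc$. Hence $\int_0^\xi$ maps $\Sigma^m$ into $\Sigma^{m+1}$ for $m\ge-1$.

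\begin{lem}\label{Tp}
Let $p\ge2$ be an integer and $T_pF=\lambda^p\int_\lambda^1F(x,\lambda')\lambda'^{-p-1}d\lambda'$. If $F\in R^2\LL$ for every $J$, then $T_pF\in R^2\LL$ for every $J$.
\end{lem}

\begin{proof}
Since $R(\lambda')\le R(\lambda)\lambda'/\lambda$, we have $T_pF=O(R^2(1+\ell)^C)$. By (L3) it is enough to prove $T_pF\in\LL$. By (L2) and (L3) we may assume that $F\in\CC$ or $F=\zeta\lambda^m\ell^jA$ with $A\in\Sigma^m$.

In the first case, expand $F$ in $\lambda$ to high order. The monomials $\lambda^i\ell^j$ integrate explicitly. For the remainder, write $\int_\lambda^1=\int_0^1-\int_0^\lambda$ and put $\lambda'=\vartheta\lambda$ in the last integral. The result lies in $\CC$.

In the second case, subtract from $A$ its Taylor polynomial of degree $m-p$ at $\xi=0$ (nothing if $m<p$). This polynomial contributes an element of $\CC$. Then $B=\int_0^1A(\theta,\vartheta\xi)\vartheta^{p-m-1}d\vartheta$ lies in $\Sigma^m$ by (L4), and
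\[
(p-\lambda\pa_\lambda)(\lambda^m\ell^jB)=\lambda^m\ell^jA+j\lambda^m\ell^{j-1}B.
\]
By induction on $j$ we find $w\in\LL$ with $(p-\lambda\pa_\lambda)w=F$. Then $T_pF=w-\lambda^pw|_{\lambda=1}$.
\end{proof}

\subsection{The elliptic equation}

The first lemma is essentially \cite[Lemma 4.9]{BHLM}; see also \cite[Lemma 4.2]{A}.

\begin{lem}\label{green}
Let $c>0$ and $|w|\le e^{-c|d|/\lambda}$. Then $|Gw|+|\n d\cdot\n Gw|\le C\lambda$ near $\Gamma$, and $\|Gw\|_{C^1}\le C\lambda(1+\ell)$. The second bound also holds with $\operatorname{dist}(\cdot,\pa\Omega)$ in place of $d$.
\end{lem}

\begin{proof}
The Green function satisfies $|G|+|\n_xG|\le C|x-y|^{1-N}$, which gives the second bound. For $x$ near $\Gamma_t$, the expansion $d(y)-d(x)=\n d(x)\cdot(y-x)+O(|x-y|^2)$ gives
\[
|G|+|\n d(x)\cdot\n_xG|\le C|x-y|^{3/2-N}+C|d(x)-d(y)|\,|x-y|^{-N}.
\]
The integrals of the right-hand side over the surfaces $\{d(y)=r\}$ are uniformly bounded. The coarea formula concludes.
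\end{proof}

\begin{lem}\label{G}
$G$ and $\n G$ map $R^{-1}\LL$ into $\LL$, and $\EE+\lambda^{-1}\Sc$ into $\EE$.
\end{lem}

\begin{proof}
Let $F\in R^m\LL$, $m\ge-1$, have leading inner term $\lambda^mF_m$. The function
\[
V=-\zeta\lambda^{m+2}\int_0^\xi\!\!\int_0^{\xi'}F_m
\]
lies in $R^{m+2}\LL$, vanishes near $\pa\Omega$, and satisfies $(\gamma-\Delta)V-F\in R^{m+1}\LL$. Repeat this until, by (L2), the remainder lies in $\CC$. That class is preserved by $G$ and $\n G$.

If $F\in\EE+\lambda^{-1}\Sc$, each $F_m$ has the form $p_1+p_2U_0+\Sc$, with $p_1,p_2$ polynomials in $\xi$ of degree $\le m$. Its primitive has the same form with $m+1$. Since $\lambda\xi=d$, both $V$ and $\n V$ lie in $\EE$, and no logarithm appears at any step.
\end{proof}

\begin{lem}\label{chi}
Let $u\in\UU:=U_0(\xi)+\eta\LL$. Then $\chi^{(j)}(Gu)\in\LL$ for all $j$, and
\[
\lambda\n\cdot(u\n\chi(Gu))\in\eta\LL,\qquad\n\chi(Gu)=\n\chi(v^0)+O(\lambda^{1/2}).
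\]
If $w\in\eta\LL$, the increments of $\chi^{(j)}(Gu)$ and $u\n\chi(Gu)$ from $u$ to $u+w$ are linear combinations of $w$, $Gw$, $\n Gw$ with coefficients in $\LL$.
\end{lem}

\begin{proof}
By Lemma \ref{G}, $GU_0(\xi)$ and its gradient lie in $\EE$, and $Gu$, $\n Gu$ differ from them by elements of $\lambda\LL$. Expand $\chi^{(j)}$ about $GU_0(\xi)$ and use (L1), (L2) and Lemma \ref{green}. For the increments, differentiate along $u+\vartheta w$ and integrate in $\vartheta$.
\end{proof}

\begin{lem}\label{single}
Let $A(\theta,\xi)$ be rapidly decaying in $\xi$ and regular on each side of $\xi=0$, and let $m=\int A\,d\xi$. As $\lambda\to0$ with $\xi$ fixed,
\[
G(\zeta A)=\lambda Sm+o(\lambda),\qquad\pa_rG(\zeta A)=\lambda\Big(\pa_\nn Sm+\int_\xi^\infty A\Big)+o(\lambda).
\]
\end{lem}

\begin{proof}
Let $Z(\theta,0)=0$ and $Z_\xi=\int_\xi^\infty A-m\mathbf 1_{\xi<0}$, so that $-Z_{\xi\xi}=A-m\delta_0$. Then $(\gamma-\Delta)(\lambda Sm+\lambda^2\zeta Z)-\zeta A=O(\lambda|Z_\xi|+\lambda^2)$, which is $o(\lambda)$ in $L^{N+1}$. Hence $G(\zeta A)=\lambda Sm+\lambda^2\zeta Z+o(\lambda)$ in $C^1$. Finally, the normal derivative of $Sm$ from inside is $\pa_\nn Sm+m$.
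\end{proof}

\section{Generation of interface}\label{s3}

In this section $d=d(\cdot,0)$, and we use the variables
\[
\tau=t/\ep^2,\qquad s=\tau-4|\ln\ep|,\qquad\rho=e^{-\tau/4},\qquad\sigma=\ep/\rho=e^{s/4}.
\]
Thus $s=0$ corresponds to $t=t^\ep$, and before that time the layer has thickness $\rho$. On $\Gamma_0$ we set
\[
\phi_1=\alpha/|\n u_0|,\qquad c_0=\Delta u_0-\n u_0\cdot\n\chi(v^0),\qquad\Phi(y)=\tfrac12-y(1+4y^2)^{-1/2}.
\]

\subsection{Expansion around the ordinary differential equation}

Here we use the classes of Section \ref{s2} with $\lambda=\rho$, so that $\ell$ means $\tau/4$. We write $y=d/\rho$ and treat $\sigma\in[0,1]$ as a parameter.

\begin{prop}\label{gen}
There are $Y_0\in\UU$ and $Y_k\in\eta\LL$, $k\ge1$, of every index $J$, such that for each $k_0\ge2$ the function $u^g=\sum_{k\le k_0}\sigma^kY_k$ satisfies
\[
u^g|_{t=0}=u_0,\qquad P(u^g)\in\sigma^{k_0+1}\eta\LL.
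\]
They vanish on any open set where $u_0=0$. Their inner coefficients $Y_{k,m}$ have the following properties.
\begin{enumerate}
\item[(i)] $Y_{0,1}$, $Y_{1,1}$ and all the $Y_{k,0}$ are independent of $\ell$.
\item[(ii)] $Y_{0,0}=\Phi(|\n u_0|y)$. At $y=0$ we have $Y_{1,0}=\alpha$ and $\pa_\ell Y_{2,1}=4c_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\varphi=2u_0-1$ and $Q=(\varphi^2(1-\rho^2)+\rho^2)^{1/2}$. The solution of $Y_\tau=f(Y)$ with initial value $u_0$ is $Y_0=\frac12+\varphi/(2Q)$. Its derivative with respect to the initial value is $\rho^2/Q^3$. Since $-\varphi/d$ is smooth and positive, $Q/R$ is a smooth positive function of $(x,\rho,\omega)$. Hence $Y_0\in\UU$, it contains no logarithm, and $Y_{0,0}$ is as stated.

The equation $P(u)=0$ reads
\[
u_\tau-f(u)=\sigma\rho\,g(u)+\sigma^2\rho^2\big(\Delta u-\n\cdot(u\n\chi(Gu))\big).
\]
The coefficient of $\sigma^k$ gives $(\pa_\tau+k/4-f'(Y_0))Y_k=F_k$, where $F_k$ depends on $Y_0,\dots,Y_{k-1}$. By Lemma \ref{chi} and induction, $F_k\in\eta\LL$. The solution vanishing at $\tau=0$ is
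\[
Y_k=4\rho\,Q^{-3}\,T_{k+1}\big(\rho^{-1}Q^3F_k\big),
\]
and it lies in $\eta\LL$ by Lemma \ref{Tp}. Taylor's formula in $\sigma$ gives the claim on $P(u^g)$.

For $k=1$ we have $F_1=\rho g(Y_0)$, so
\[
Y_1=\alpha(1-\varphi^2)\frac{\rho^3}{Q^3}\int_\rho^1Q(x,\rho')\frac{d\rho'}{\rho'}.
\]
For fixed $y$ the integral is $1+O(\rho)$, because $0\le Q-\rho'\le\varphi^2/(2\rho')$. This proves the assertions on $Y_1$.

For $k\ge2$, $\iota F_k$ is a polynomial in the $Y_{j,0}$, $j<k$, and their second derivatives. By induction it is independent of $\ell$. If $Y_{k,0}$ had positive degree in $\ell$, its top coefficient would solve $(y\pa_y+k-4f'(Y_{0,0}))A=0$. Nonzero solutions behave like $|y|^{1-k}$ at $y=0$, which is impossible.

Finally, on $\Gamma_0$ we have $f''(Y_0)=g'(Y_0)=0$, $\n Y_0=\n u_0/\rho$ and $\Delta Y_0=\Delta u_0/\rho$. By Lemma \ref{chi} and \eqref{lapchi}, $(\pa_\tau+\frac14)Y_2=\rho(c_0+O(\rho^{1/2}))$ there. Hence $Y_2=\rho(c_0\tau+O(1))$, which gives $\pa_\ell Y_{2,1}=4c_0$.
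\end{proof}

\subsection{An entire solution}

From now on $\lambda=\ep$, $\ell=|\ln\ep|$ and $\xi=d/\ep$. We use two classical facts.
\begin{itemize}
\item A solution of $W_s=W_{\xi\xi}+f(W)$ with values in $[0,1]$, whose datum has $\liminf>1/2$ at $-\infty$ and $\limsup<1/2$ at $+\infty$, converges uniformly and exponentially to a translate of $U_0$ \cite{FM}.
\item For $L=\pa_z^2+f'(U_0(z))$, the semigroup $e^{sL}$ converges exponentially to the projection onto $U_0'$, in operator norm on $H^j(\R)$ and on $C_0(\R)$ \cite[\S5.4]{H}.
\end{itemize}

The function $\Phi(e^{s/4}\xi)$ solves $W_s=W_{\xi\xi}+f(W)$ up to an error $O(e^{s/2})$. As $f'\le1/4$, the solutions that coincide with it at $s=-j$ stay within $Ce^{s/2}$ of it. Letting $j\to\infty$ along a subsequence, we obtain an entire solution
\[
W_*=\Phi(e^{s/4}\xi)+O(e^{s/2}),
\]
with values in $[0,1]$ and with $W_*-\frac12$ odd in $\xi$. By symmetry it converges to $U_0$ itself. Fix $\beta\in(0,1/16]$ such that this convergence and that of $e^{sL}$ hold at the rate $e^{-2\beta s}$. Parabolic estimates give the same rate for all derivatives of $W_*-U_0$. Set
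\[
W(\theta,\xi,s)=W_*\big(\xi-\phi_1,\ s+4\ln|\n u_0|\big).
\]
For $s\le0$,
\begin{equation}\label{W}
W=\tfrac12-|\n u_0|\sigma(\xi-\phi_1)+O(\sigma^2\jp\xi^2),\qquad W_\xi=-|\n u_0|\sigma+O(\sigma^2\jp\xi^2).
\end{equation}

Let $\mm(s)=e^{Js}$ for $s\le0$ and $\mm(s)=(1+s)^Ce^{-2\beta s}$ for $s\ge0$, where $C$ may change from one occurrence to the next. Let $\Sc_*$ be the class of functions of $(\theta,\xi,s)$ whose derivatives of order $\le J$ are $O(\mm(s)\jp\xi^{-J})$. Fix a smooth $\psi(s)$ equal to $0$ for $s\le-1$ and to $1$ for $s\ge0$.

\begin{lem}\label{weight}
Let $w_s-w_{\xi\xi}-cw=F$ on $\R^2$, with $c$ bounded and $c\le1/4$. Assume that $w=O(e^{3s/8}\jp\xi^2)$ on each half-plane $s\le s_0$.
\begin{enumerate}
\item[(i)] If $F=0$, then $w=0$.
\item[(ii)] Assume that $|F|\le\mm\jp\xi^{-J}$, that $w=O(\mm)$ for $s\ge0$, and that $c\le-1/4$ when $s$ and $|\xi|$ are large. Then $w=O(\mm\jp\xi^{-J})$.
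\end{enumerate}
\end{lem}

\begin{proof}
The function $e^{5s/16}(32+\xi^2)$ is a supersolution, and any positive multiple of it dominates $|w|$ as $s\to-\infty$. This gives (i). For (ii), choose $\delta$ so small that $k=\jp{\delta\xi}^{-J}$ satisfies $|k''|\le k/16$. For $s\le s_0$, compare with $Ce^{Js}k$ plus an arbitrarily small multiple of the first supersolution. For $s\ge s_0$ and $|\xi|$ large, compare with $C\mm k$.
\end{proof}

\begin{lem}\label{lin}
For $F\in\Sc_*$ there are $\phi\in C^J(\Gamma_0)$ and a solution of $w_s-w_{\xi\xi}-f'(W)w=F$ such that $w+\psi\phi\,U_0'(\xi-\phi_1)\in\Sc_*$.
\end{lem}

\begin{proof}
Take the limit as $j\to\infty$ of the solutions vanishing at $s=-j$. The barrier $Ce^{Js}k$, applied successively to the differentiated equations, gives the required bounds for $s\le s_0$.

For $s\ge0$, use the variable $z=\xi-\phi_1$. Then $w_s=Lw+qw+F$, where $q=f'(W)-f'(U_0)$ and its derivatives are $O(e^{-2\beta s})$. By Gronwall's lemma, $w$ and its $\theta$-derivatives are bounded in $H^j$. Duhamel's formula then gives $\phi$ such that $\hat w=w+\psi\phi U_0'$ and its derivatives are $O(\mm)$. The function $\hat w$ solves the same equation with a source in $\Sc_*$, so Lemma \ref{weight}(ii) applies to it. Interpolation on unit cubes gives the decay in $\xi$ of its derivatives.
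\end{proof}

\subsection{Change of scale}

We now let the coefficients of $\LL$ depend on $s\in\R$, and define two classes.
\begin{itemize}
\item $\FF$: the derivatives of order $\le J$ of the coefficients are $O(\mm(s))$.
\item $\TT$: they are $O(e^{C_J|s|})$ for $s\le0$, with $C_J$ independent of $k_0$, and grow polynomially for $s\ge0$.
\end{itemize}
Then $\TT\cdot\FF\subset\FF$. Lemmas \ref{G} and \ref{chi} act at fixed $s$, so they hold in these classes. Identities are only required for $0\le t\le T$. Outside this range we extend the coefficients with compact support in $\rho$ and $t$.

The angle attached to the thickness $\rho$ is $\omega_\rho=\arctan(\sigma\tan\omega)$, and $\cos\omega_\rho=\eta\,(\cos^2\omega+\sigma^2\sin^2\omega)^{-1/2}$. Also $\rho=\ep/\sigma$ and $|\ln\rho|=\ell+s/4$. So each derivative in the new variables costs at most a fixed power of $\sigma^{-1}$. For $k_0$ large and $s\le0$, Proposition \ref{gen} therefore gives
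\begin{equation}\label{ug}
u^g\in U_0(\xi)+\eta\TT,\qquad P(u^g)\in\eta\FF.
\end{equation}
At the scale $\ep$, the first two inner coefficients of $u^g$ are $\sum_k\sigma^kY_{k,0}(\sigma\xi)$ and $\sum_k\sigma^{k-1}Y_{k,1}(\sigma\xi;\ell+s/4)$. The first is bounded and independent of $\ell$. Moreover
\begin{equation}\label{ug2}
\iota u^g=\tfrac12-|\n u_0|\sigma(\xi-\phi_1)+O(\sigma^2\jp\xi^2),\qquad\pa_\ell(u^g)_1=4c_0\sigma+O(\sigma^{3/2}\jp\xi^2),
\end{equation}
the second estimate holding for each fixed value of the indeterminate $\ell$.

\section{Motion of interface}\label{s4}

In this section $d=d(x,t)$, and the classes are taken over $Q_T$ with $\lambda=\ep$. For a function $h$ on $\Gamma$, put $U^h=u^0+\zeta\,(U_0(\xi-h)-u^0)$.

\begin{prop}\label{slow}
Let $\phi_1\in C^J(\Gamma_0)$ and $\phi_k\in C^J(\Gamma_0)[\ell]$ for $k\ge2$. There are $h_k\in C^J(\Gamma)[\ell]$ with $h_k|_{t=0}=\phi_k$, and $B_k\in\EE[\ell]$ vanishing near $\pa\Omega$, which depend only on $\phi_1,\dots,\phi_k$, such that
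\[
u^{[n]}=U^h+\ep^2B,\qquad h=\sum_{k=1}^n\ep^{k-1}h_k,\qquad B=\sum_{k=1}^n\ep^{k-1}B_k,
\]
satisfies $P(u^{[n]})\in\ep^{n+2}\EE[\ell]$. The functions $h_1$, $B_1$ and $\Ac h_2$ do not depend on $\ell$, and $h_1$ solves the differential equation in \eqref{H1}.
\end{prop}

\begin{proof}
Let $z=\xi-h$, $v=Gu^{[n]}$ and $D=d_t-\Delta d+\n d\cdot\n\chi(v)+\sqrt2\,\alpha$. We use \eqref{id} and $\n d\cdot\n h=0$. Up to exponentially small terms,
\begin{multline}\label{res}
\ep^{-2}P(u^{[n]})=\zeta\Big\{U_0'(z)\big(\ep^{-1}D-h_t+\Delta h-\n h\cdot\n\chi(v)\big)-U_0''(z)|\n h|^2\Big\}\\
+U^h\Delta\chi(v)-\ep^2\Delta B-f'(U^h)B+\ep\mathcal R,
\end{multline}
where $\mathcal R=\ep B_t+\ep\n\cdot(B\n\chi(v))-g'(U^h)B-\frac\ep2f_\ep''(U^h)B^2+\ep^3B^3$. By Lemma \ref{G}, $v$, $\n v$ and $D$ lie in $\EE[\ell]$. By $(P^0)$, $\iota D=0$, so the terms in braces lie in $\Sc[\ell]$. Together with \eqref{lapchi}, this shows that \eqref{res} lies in $\EE[\ell]$.

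\medskip\noindent{\bf The leading term.} Apply Lemma \ref{single} to $A=U_0(\xi-h_1)-\mathbf 1_{\xi<0}$, whose integral is $h_1$. Since $\pa_r^2v^0$ jumps by $1$ across $\Gamma$, and since $\pa_rd_t=0$ and $\pa_r\Delta d=-|\mathrm{II}|^2$ on $\Gamma$, we find
\[
\ep^{-1}D\to c_1\xi+\pa_\nn(\chi'Sh_1)+\chi'\int_{\xi-h_1}^\infty U_0,\qquad c_1=|\mathrm{II}|^2+\pa_\nn^2\chi(v^0).
\]
Here $\chi'$ and $\chi''$ are evaluated at $v^0$. Let $c_2=\gamma v^0\chi'+\chi''|\n v^0|^2$. The leading inner coefficient of \eqref{res} is then $\mathcal I(h_1,\iota B_1)$, where, with $U_0$ evaluated at $z=\xi-h$,
\[
\mathcal I(h,B)=-U_0'\,\Ac h+U_0'\Big(c_1z+\chi'\int_z^\infty U_0\Big)+U_0(c_2-\chi'U_0)-U_0''|\n h|^2-LB.
\]
From $\int_z^\infty U_0=-\sqrt2\ln(1-U_0)$ we compute
\[
\int U_0'^2=\frac1{6\sqrt2},\qquad\int U_0'^2\int_z^\infty U_0=\frac5{36},\qquad\int U_0U_0'=-\frac12,\qquad\int U_0^2U_0'=-\frac13.
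\]
So $\int\mathcal I\,U_0'=0$ if and only if $\Ac h=6\sqrt2\,(\frac{17}{36}\chi'-\frac12c_2)$. This is the equation in \eqref{H1}, and it defines $h_1$.

Let $F=\ep^{-2}P(U^{h_1})\in\EE$, and take $B_1=-2F+\zeta B'$ with $B'(\theta,\xi)\in\Sc$. By \eqref{id}, $-\ep^2\Delta-f'(U^h)$ acts on $\EE$ as multiplication by $\frac12$, modulo $\Sc+\ep\EE$. Hence \eqref{res} lies in $\Sc+\ep\EE$, and its leading coefficient is $F'-LB'$, with $F'\in\Sc$ orthogonal to $U_0'$. By the Fredholm alternative and the maximum principle, $LB'=F'$ has a solution in $\Sc$. Then $P(u^{[1]})\in\ep^3\EE$ by (L3), and no logarithm has appeared.

\medskip\noindent{\bf The induction.} Let $\ep^{-2}P(u^{[n]})=\ep^nF$. Add $\ep^n\hat h$ to $h$, and $\ep^n\hat B$ to $B$, where $\hat B=-2F+\zeta B'$. Then $u^{[n]}$ changes by
\begin{equation}\label{incr}
-\ep^n\zeta\hat h\,U_0'(\xi-h_1)+\ep^{n+1}\Sc[\ell]+\ep^{n+2}\EE[\ell].
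\end{equation}
By Lemma \ref{G}, $v$ and $\n v$ change by elements of $\ep^{n+1}\EE[\ell]$, whose leading terms are given by Lemma \ref{single}. So \eqref{res} now lies in $\ep^n(\Sc+\ep\EE)[\ell]$. Its leading coefficient is $\iota F$ plus the derivative of $\mathcal I$ at $(h_1,\iota B_1)$ in the direction $(\hat h,\iota\hat B)$. Since $\mathcal I(h_1,\iota B_1)$ vanishes for all $\xi$, this coefficient is
\[
\iota F-U_0'\,\Ac\hat h-2U_0''\,\n h_1\cdot\n\hat h-L\big(\iota\hat B+\hat h\,\pa_\xi\iota B_1\big).
\]
Define $h_{n+1}=\hat h$ by $\Ac\hat h=6\sqrt2\int\iota F\,U_0'$ and $\hat h|_{t=0}=\phi_{n+1}$. As before, we can then choose $B'\in\Sc[\ell]$ so that the coefficient vanishes. For $n=1$, $F$ is independent of $\ell$, and hence so is $\Ac h_2$.
\end{proof}

\begin{rem}\label{rem}
In this proof $\ell$ is only an indeterminate. We may therefore take $\phi_k=\ep^{-\varkappa}\hat\phi_k$ for $k\ge2$, with $\hat\phi_k$ bounded in $C^J$ and $\varkappa$ small. All estimates then hold with $\ep^{-\varkappa}$ in place of $\ell$.
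\end{rem}

\section{Proof of the main results}\label{s5}

\subsection{Matching}

We return to the notation of Section \ref{s3}, with $\xi=d(x,0)/\ep$. Insert $t=\ep^2(4\ell+s)$ in $u^{[n]}$ and expand in $t$. Since $\ep\pa_t$ preserves $\EE$, (L2) and \eqref{incr} give, for $s\ge-1$,
\begin{equation}\label{tay}
u^{[n]}\in U_0(\xi-\phi_1)+\ep\TT,\qquad u^{[n+1]}-u^{[n]}\in\ep^n\big(-\zeta\phi_{n+1}U_0'(\xi-\phi_1)+\ep\TT\big).
\end{equation}

\begin{prop}\label{match}
Let $n\ge1$, $\phi_1=\alpha/|\n u_0|$, and let $k_0$ be large. There are $\phi_2,\dots,\phi_n\in C^J(\Gamma_0)[\ell]$ and $w_A\in\eta\FF$ such that $u_A=(1-\psi)u^g+\psi u^{[n]}+w_A$ satisfies
\[
\iota u_A=W,\qquad E:=P(u_A)-\psi P(u^{[n]})\in\ep^n\FF.
\]
If $u_0$ vanishes near $\pa\Omega$, so does $u_A$. For $n\ge2$, $\pa_\ell\phi_2$ is the initial value in \eqref{H2}.
\end{prop}

\begin{proof}
By \eqref{ug}, \eqref{tay} and Lemma \ref{chi}, $E\in\eta\FF$ whenever $w_A\in\eta\FF$. The terms containing $g$ and $\chi$ carry an extra factor $\ep$. The operator $(\pa_s+\frac12)^{-1}F=\int_{-\infty}^se^{(s'-s)/2}F\,ds'$ preserves $\eta^p\FF$ and acts pointwise in $x$. All our corrections are produced by this operator or carry a factor $\zeta$, which gives the statement about $\pa\Omega$.

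\medskip\noindent{\bf The case $n=1$.} Start with $w_A=0$. Suppose that $E\in F+\ep\FF$ with $F\in\eta^p\FF$ and $p\ge1$, and subtract $(\pa_s+\frac12)^{-1}F$ from $w_A$. We have $f'(u)+\frac12\in\eta\TT$ for $u\in U_0+\eta\TT$, and $\ep^2\Delta$ maps $\eta^p\FF$ into $\eta^{p+2}\FF$. So the new $E$ lies in $\eta^{p+1}\FF+\ep\FF$.

After finitely many steps, $W^a=\iota u_A$ satisfies
\[
W^a_s-W^a_{\xi\xi}-f(W^a)=\iota E\in\Sc_*,
\]
and it is bounded and independent of $\ell$. By \eqref{W} and \eqref{ug2}, Lemma \ref{weight}(ii) applies to $W-W^a$. The derivatives of this difference are $O(e^{C_J|s|})$ for $s\le0$ and $O(\mm)$ for $s\ge0$. By interpolation, $W-W^a\in\Sc_*$. Add $\zeta(W-W^a)$ to $w_A$. Then $\iota u_A=W$ and $\iota E=0$, so $E\in\ep\FF$ by (L3).

\medskip\noindent{\bf From $n$ to $n+1$.} Adding $\ep^nw$ to $w_A$, with $w\in\FF$, changes $E$ by
\[
\ep^n\big(\pa_s-\ep^2\Delta-f'(u_A)\big)w+\ep^{n+1}\FF.
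\]
The same iteration, now started at $p=0$, therefore reduces $E$ to $\ep^n\zeta F+\ep^{n+1}\FF$ with $F\in\Sc_*[\ell]$. Lemma \ref{lin} gives $\phi_{n+1}$ and $\hat w\in\Sc_*[\ell]$ such that $w=\hat w-\psi\phi_{n+1}U_0'$ solves
\[
w_s-w_{\xi\xi}-f'(W)w=-F.
\]
Add $\ep^n\zeta\hat w$ to $w_A$ and replace $u^{[n]}$ by $u^{[n+1]}$. We claim that $E$ changes by $-\ep^n\zeta F$ modulo $\ep^{n+1}\FF$, which completes the step.

For $s\le0$ this follows by linearization from \eqref{tay}, because $P(u^{[n]})$ and $P(u^{[n+1]})$ are of order $\ep^{n+2}$. For $s\ge0$ we have $E=P(u^{[n]}+w_A)-P(u^{[n]})$, and each term of this expression has a factor in $\FF$. So replacing $u^{[n]}$ contributes $\ep^n\zeta(f'(W)-f'(U_0))\phi_{n+1}U_0'$ modulo $\ep^{n+1}\FF$. This equals $\ep^n\zeta(\pa_s-\pa_\xi^2-f'(W))(-\phi_{n+1}U_0')$, as required.

\medskip\noindent{\bf The logarithmic term.} For $n\ge2$, the second inner coefficient $W_1$ of $u_A$ satisfies, for all $s\in\R$,
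\[
(\pa_s-\pa_\xi^2-f'(W))W_1=\big(\Delta d-\pa_\nn\chi(v^0)\big)W_\xi+g(W).
\]
The right-hand side does not contain $\ell$. So $\pa_\ell W_1$, like $W_\xi$, solves the homogeneous equation. By \eqref{W}, \eqref{ug2} and Lemma \ref{weight}(i),
\[
\pa_\ell W_1=-4c_0|\n u_0|^{-1}W_\xi.
\]
On the other hand $d_t=-V_\nn$ on $\Gamma$, so that $W_1=-\big((4\ell+s)V_\nn+\phi_2\big)U_0'+o(1)$ as $s\to+\infty$. Hence $\pa_\ell\phi_2=4(c_0/|\n u_0|-V_\nn)$. It remains to insert $\Delta u_0=\pa_\nn^2u_0-(N-1)\kappa|\n u_0|$ and the law of motion.
\end{proof}

\subsection{Stability}\label{s:stab}

Let $u_A$ be a bounded approximate solution and $w=u^\ep-u_A$. By \eqref{lapchi},
\begin{equation}\label{err}
\mathcal Pw:=\ep^2\big(w_t-\Delta w+\n\chi(v^\ep)\cdot\n w\big)-cw=\mathcal R,
\end{equation}
where $c=\int_0^1f_\ep'(u_A+\vartheta w)\,d\vartheta+O(\ep^2)$ and
\[
|\mathcal R|\le|P(u_A)|+C\ep^2\big(|\n u_A\cdot\n Gw|+|\n u_A|\,|Gw|+\|Gw\|_{C^1}\big).
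\]
If $\chi$ is constant, then $\mathcal R=-P(u_A)$.

Let $\varpi$ be smooth, positive in $\Omega$, and equal to $\operatorname{dist}(\cdot,\pa\Omega)$ near $\pa\Omega$. The function $b=e^{-\varpi/(4\ep)}$ satisfies $\pa_\nu b=1/(4\ep)$, and $\ep^2(\Delta b-\n\chi(v^\ep)\cdot\n b)\le b/8$ near $\pa\Omega$. Elsewhere it is exponentially small. We consider two numbers $a$ and $\delta$ such that
\begin{equation}\label{ad}
\ep^C\le\delta\le\ep^{5/2},\qquad0\le a\le\ep\ell,\qquad\ep^2\ell^2a\le\delta\ \text{ unless $\chi$ is constant}.
\end{equation}

\begin{lem}\label{stab}
Let $s=(t-t_0)/\ep^2$, $\ee=\ep^2+e^{-\beta s}$ and $z=d(x,t)/\ep-\zeta h$, with $h$ bounded in $C^2(\Gamma)$. Assume that, for $t_0\le t\le T$,
\begin{gather*}
|u_A-U_0(z)|\le C\ee,\qquad|\ep\n u_A-U_0'(z)\n d|\le C(\ep+\ee),\\
|P(u_A)|\le\delta\ee,\qquad|\pa_\nu u_A|\le\frac a{4\ep}e^{-\beta s}.
\end{gather*}
If $|w|\le C(\delta+ab)$ at time $t_0$, then $|w|\le C'(\delta+ae^{-\beta s})$ for $t_0\le t\le T$.
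\end{lem}

\begin{proof}
Let $\Theta=-3\sqrt2\,U_0'(z)$, so that $\Theta-f'(U_0)=\frac12$ by \eqref{id}. For a large constant $\Lambda$, set
\[
\bar w=p(s)\big(\delta(\Theta+q)+ae^{-\beta s}b\big),\qquad q=\Lambda\ee,\qquad p'=qp.
\]
We take $p(0)\ge1$ large, so that the initial and boundary inequalities hold. The factor $p$ is bounded for $t\le T$. By continuity and the maximum principle, it suffices to show that $\mathcal P\bar w\ge|\mathcal R|$ as long as $|w|\le2\bar w$. Below, $C$ does not depend on $\Lambda$, and $\ep$ is small depending on $\Lambda$.

While $|w|\le2\bar w$ we have $|w|\le\ee$, and so $c=f_\ep'(U_0(z))+O(\ee)$. By Lemma \ref{green} and $(P^0)$, near $\Gamma$,
\[
\ep\big(z_t-\Delta z+\n\chi(v^\ep)\cdot\n z\big)=-\sqrt2\,\alpha+O(|d|+\ep+\ee),\qquad\ep^2|\n z|^2=1+O(\ep^2).
\]
Since $U_0'''+f'(U_0)U_0'=0$ and $\sqrt2\,\alpha U_0''+g'(U_0)U_0'=0$, it follows that $\mathcal P\Theta=O(\ee)$. Using $q'\ge-\beta q$, we get
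\[
\mathcal P\big(p(\Theta+q)\big)\ge p\big(q(\tfrac12-\beta-C\ep)+q(q-C\ee)-C\ee\big)\ge p\big(\tfrac14q-C\ee\big).
\]
Near $\pa\Omega$ we have $c\le-\frac14+C\ee$, so $\mathcal P(pe^{-\beta s}b)\ge0$ there. Elsewhere this term is exponentially small.

On the other hand, Lemma \ref{green} gives
\[
|Gw|+|\n d\cdot\n Gw|\le Cp\,(\ep\delta+q\delta+\ep\ell ae^{-\beta s})\quad\text{near }\Gamma.
\]
The same bound holds for $\|Gw\|_{C^1}$ with $\ep\ell\delta$ in place of $\ep\delta$. The assumption on $\n u_A$ and \eqref{ad} then give $|\mathcal R|\le Cp\delta(\ee+\ep q)$. A large $\Lambda$ concludes the proof.
\end{proof}

\begin{lem}\label{close}
Let $u_A$ be given by Proposition \ref{match} with $n\ge3$, where $n=3$ unless $(B)$ holds. Then $|u^\ep-u_A|\le C\ep\ell$ in $Q_T$, and
\[
|u^\ep-u_A|\le C\ep^n\ell^C+C\ep\ell\,e^{-\beta(t-t^\ep)/\ep^2}\quad\text{for }t^\ep\le t\le T.
\]
\end{lem}

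\begin{proof}
Take $a=0$ if $u_0$ vanishes near $\pa\Omega$, and $a=\ep\ell$ otherwise. Take $\delta=\ep^n\ell^{C_1}$ with $C_1$ large. Then \eqref{ad} holds.

The leading inner coefficients of $u^g$ and $w_A$ contain no $\ell$. Hence, for $t\le t^\ep$,
\[
|u_A|+\rho|\n u_A|\le C,\qquad|P(u_A)|\le\ell^{-1}\delta\sigma,\qquad|u_A|+|\n u_A|\le C\rho^{1/2}\ \text{ near }\pa\Omega.
\]
Also $|w|\le\ep\delta$ at $t=0$, if $J$ is large. We use the barrier
\[
\bar w=p(\tau)(\delta\sigma+ab),\qquad p'=\Lambda(\rho^{1/2}+\ell^{-1})p,\qquad p(0)=1,
\]
in which $p$ is bounded for $\tau\le4\ell$. While $|w|\le2\bar w$, we have $c\le\frac14+C\ep$ everywhere and $c\le-\frac14+C\rho^{1/2}$ near $\pa\Omega$. So $\mathcal P\bar w\ge\frac12\Lambda\ell^{-1}p\delta\sigma$. Since $\ep^2/\rho=\ep\sigma$, Lemma \ref{green} and \eqref{ad} give $|\mathcal R|\le C\ell^{-1}p\delta\sigma$. For $\Lambda$ large we conclude that $|w|\le\bar w$ up to time $t^\ep$.

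For $t\ge t^\ep$ we have $u_A=u^{[n]}+w_A$, and Lemma \ref{stab} applies with $t_0=t^\ep$.
\end{proof}

\subsection{Proof of Theorems \ref{t1} and \ref{t2}}

We may assume $n\ge2$. Apply Lemma \ref{close} at order $n+1$. Since $w_A\in\zeta\iota w_A+\ep\FF$ and $|d(x,t)-d(x,0)|\le C\ep(1+s)$, both $w_A$ and $\ep\ell e^{-\beta s}$ are bounded by the last term in \eqref{main}. So \eqref{main} holds with $u^{[n+1]}\in\EE[\ell]$ in place of the sum.

Write each element $a+bU_0+A$ of $\EE$ as $(a+bu^0)+(b(U_0-u^0)+A)$. Expand the first bracket in $\ep$, and the second in $(d,\ep)$ with $d=\ep\xi$. This produces the $\bar u_k$ and $\tilde u_k$, with coefficients of class $C^J$. They are determined by \eqref{main}: for fixed $t>0$, let $\ep\to0$ first at fixed $x\notin\Gamma_t$, then at fixed $\xi$. Hence they depend neither on $n$ nor on $J$, and they are smooth. This proves Theorem \ref{t1}.

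For $K$ large and $t\ge(K-1)t^\ep$ we have $u^\ep-u^{[n+1]}=O(\ep^{n+1}\ell^C)$. Interior estimates for \eqref{err} give the same bound for $\ep\n(u^\ep-u^{[n+1]})$ near $\Gamma$, for $t\ge Kt^\ep$. Thus $u^\ep\ne1/2$ where $|d|\ge C\ep$, and $\ep\pa_ru^\ep\le-1/C'$ where $|d|\le C\ep$. So $\Gamma^\ep_t$ is a normal graph. It lies within $O(\ep^{n+2}\ell^C)$ of the solution set of
\[
U_0(d/\ep-h)+\ep^2B=\tfrac12.
\]
Solving this equation for $d$ by Taylor's formula gives the $H_k$, with $H_1=h_1$ and $H_2=h_2$. They are unique, hence smooth. Equations \eqref{H1} and \eqref{H2} follow from Propositions \ref{slow} and \ref{match}. \qed

\medskip\noindent{\bf Proof of Corollary \ref{cor}.} The Hausdorff distance from a small normal graph to $\Gamma_t$ is the maximum of its absolute height. If $\alpha=0$ and $\chi$ is constant, then $H_1=0$ by \eqref{H1}. The formula for $u^\ep$ follows from Theorem \ref{t1} with $n=1$ and $d=0$. Finally, if $H_{2,1}\not\equiv0$ at $t=0$, the same is true for small $t$. \qed

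\subsection{Proof of Theorem \ref{t3}}

We first show that $u^\ep$ is regular along the interface. Use the coordinates $(r,\theta)$ attached to $\Gamma_0$, and let $Z^I$ denote products of vector fields from a finite family spanning the tangent bundle of $\Gamma_0$.

\begin{lem}\label{tan}
For each $K$ there is $M$ such that $|Z^Iu^\ep|\le C_I\ep^{-M}$ for all $I$, on the support of $\zeta(d(\cdot,0))$ and for $t\le Kt^\ep$.
\end{lem}

\begin{proof}
Fix $j$. For a cut-off $\zeta_1(r)$, let $X[\zeta_1]=\sum_{|I|\le j}\int\zeta_1^2|Z^Iu^\ep|^2$. Interior estimates at the scale $\ep$ give $|\n^iu^\ep|\le C\ep^{-i}$, so $X[\zeta_1]\le C\ep^{-2j}$. Let $\zeta_2=1$ near the support of $\zeta_1$. We claim that
\begin{equation}\label{X}
\frac d{d\tau}X[\zeta_1]\le X[\zeta_1]+C+C\ep^2X[\zeta_2].
\end{equation}

Apply $Z^I$ to the equation, multiply by $\zeta_1^2Z^Iu^\ep$, integrate by parts and sum over $I$. The commutators with $\Delta$ involve only $\n Z^{I'}u^\ep$ with $|I'|\le j$. Together with the cut-off errors, they are controlled by the dissipation and $C\ep^2X[\zeta_2]$. The same holds, up to a constant, for the chemotactic term. Indeed $u^\ep$, $v^\ep$, $\n v^\ep$ are bounded, so Moser's inequalities on the surfaces $\{r=\text{const}\}$ and tangential elliptic estimates for $v^\ep$ give
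\[
\sum_{|I|\le j}\int_{\operatorname{supp}\zeta_1}|Z^I(u^\ep\n\chi(v^\ep))|^2\le C(1+X[\zeta_2]).
\]
For the reaction term, write $u^\ep=u_A+w$ as in Lemma \ref{close}, with $n=3$ and $J$ large. The $Z^Iu_A$ are bounded and $\|w\|_\infty\to0$. Expanding the cubic $f_\ep$ about $u_A$ gives, on each surface,
\[
\|Z^If_\ep(u^\ep)-f_\ep'(u_A)Z^Iu^\ep\|_{L^2}\le C\big(1+\|u^\ep\|_{H^{j-1}}+\|w\|_\infty\|u^\ep\|_{H^j}\big).
\]
By interpolation this is at most an arbitrarily small multiple of $\|u^\ep\|_{H^j}$ plus a constant. As $f_\ep'\le1/3$, \eqref{X} follows.

Using \eqref{X} $j$ times with nested cut-offs gives $X\le Ce^{2\tau}\le C\ep^{-8K}$. Since $j$ is arbitrary and $|\pa_ru^\ep|\le C/\ep$, the trace inequality in $r$ and Sobolev's inequality in $\theta$ conclude the proof.
\end{proof}

We prove the theorem by induction on $n$, with $C^n$ replaced by any $C^J$ and with $K=K_n$ independent of $J$ and $\varkappa$. We write $O(\ep^{m-})$ for a bound $\ep^{m-\varkappa}$ in which $\varkappa$ can be made arbitrarily small, and we use Remark \ref{rem}. The case $n=3$ follows from Lemma \ref{close}.

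Assume the result for $n$, and let
\[
w=u^\ep-u^{[n]},\qquad t_0=(K_n+1)t^\ep,\qquad t_1=t_0+t^\ep/\beta.
\]
On $[t_0,t_1]$ we have $w=O(\ep^{n-})$. Interior estimates give $\ep\n w=O(\ep^{n-})$ away from $\pa\Omega$. Interpolation with Lemma \ref{tan} gives $Z^Iw=O(\ep^{n-})$ for any fixed $I$. In \eqref{err} we have $\mathcal R=O(\ep^{n+1-})$ and $c=f'(U_0(z))+O(\ep^{1-})$, where $z=d(x,0)/\ep-\phi_1$. Consequently, with $\zeta=\zeta(d(x,0))$ and for each $\theta$,
\[
(\pa_\tau-L)(\zeta w)=O(\ep^{n+1-}).
\]
The convergence of $e^{sL}$ in $C_0(\R)$ now gives
\[
\zeta w|_{t_1}=-\ep^n\phi_{n+1}U_0'(z)+O(\ep^{n+1-}),\qquad\phi_{n+1}:=-6\sqrt2\,\ep^{-n}\int\zeta w|_{t_0}\,U_0'\,dz,
\]
and $\|\phi_{n+1}\|_{C^J}=O(\ep^{0-})$. The function $(1-\zeta)w$ satisfies the Neumann condition, is supported where $c\le-1/4$, and has $\mathcal P((1-\zeta)w)=O(\ep^{n+1-})$. By the maximum principle it is $O(\ep^{n+1-})$ at time $t_1$.

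By \eqref{tay}, $u^\ep-u^{[n+1]}=O(\ep^{n+1-})$ at time $t_1$. Lemma \ref{stab}, with $u_A=u^{[n+1]}$ and $a=0$, propagates this bound up to time $T$. This completes the induction. \qed

\begin{thebibliography}{99}
\bibitem{A} M.~Alfaro, {\it The singular limit of a chemotaxis-growth system with general initial data}, Adv. Differential Equations {\bf 11} (2006), 1227--1260; arXiv:0909.2944.
\bibitem{AHM} M.~Alfaro, D.~Hilhorst and H.~Matano, {\it The singular limit of the Allen--Cahn equation and the FitzHugh--Nagumo system}, J. Differential Equations {\bf 245} (2008), 505--565.
\bibitem{AM} M.~Alfaro and H.~Matano, {\it On the validity of formal asymptotic expansions in Allen--Cahn equation and FitzHugh--Nagumo system with generic initial data}, Discrete Contin. Dyn. Syst. Ser. B {\bf 17} (2012); arXiv:1111.3540.
\bibitem{BHLM} A.~Bonami, D.~Hilhorst, E.~Logak and M.~Mimura, {\it Singular limit of a chemotaxis-growth model}, Adv. Differential Equations {\bf 6} (2001), 1173--1218.
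\bibitem{CG} S.~Chaturvedi and C.~Graham, {\it The inviscid limit of viscous Burgers at nondegenerate shock formation}, arXiv:2204.01170.
\bibitem{C} X.~Chen, {\it Generation and propagation of interfaces for reaction-diffusion equations}, J. Differential Equations {\bf 96} (1992), 116--141.
\bibitem{CHL} X.~Chen, D.~Hilhorst and E.~Logak, {\it Mass conserved Allen--Cahn equation and volume preserving mean curvature flow}, arXiv:0902.3625.
\bibitem{FM} P.~C.~Fife and J.~B.~McLeod, {\it The approach of solutions of nonlinear diffusion equations to travelling front solutions}, Arch. Rational Mech. Anal. {\bf 65} (1977), 335--361.
\bibitem{HLR} M.~Hairer, K.~L\^e and T.~Rosati, {\it The Allen--Cahn equation with generic initial datum}, arXiv:2201.08426.
\bibitem{H} D.~Henry, {\it Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. {\bf 840}, Springer, 1981.
\bibitem{I} A.~M.~Il'in, {\it Matching of Asymptotic Expansions of Solutions of Boundary Value Problems}, Amer. Math. Soc., 1992.
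\bibitem{KS} E.~F.~Keller and L.~A.~Segel, {\it Initiation of slime mold aggregation viewed as an instability}, J. Theor. Biol. {\bf 26} (1970), 399--415.
\bibitem{Me} R.~B.~Melrose, {\it The Atiyah--Patodi--Singer Index Theorem}, A~K Peters, 1993.
\bibitem{MT} M.~Mimura and T.~Tsujikawa, {\it Aggregating pattern dynamics in a chemotaxis model including growth}, Physica A {\bf 230} (1996), 499--543.
\bibitem{MS} P.~de Mottoni and M.~Schatzman, {\it Geometrical evolution of developed interfaces}, Trans. Amer. Math. Soc. {\bf 347} (1995), 1533--1589.
\end{thebibliography}
\end{document}
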